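\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A surface times a circle]{A short calculation of the Heegaard Floer
homology of a surface times a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabuka and Mark determined $HF^+(\Sigma_g\times S^1,\s_0;\C)$ for the torsion
spin$^c$ structure $\s_0$, together with the reduced group over $\Z$. We give a
short proof of their theorem. The knot Floer complex of the Borromean knot is
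free of rank one over the algebra generated by $H_1(\Sigma_g)$ and $U^{\pm1}$,
and its flip map is multiplication by $-\exp(\omega/U)$, where $\omega$ is the
symplectic form. Since the flip map carries one filtration to the other, the
surgery formula can be evaluated using the isomorphism theorems and a count of
ranks. The $2$-torsion found by Jabuka and Mark follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The purpose of this paper is to give a short calculation of the Heegaard Floer
homology of $\Sigma_g\times S^1$, where $\Sigma_g$ is a closed oriented surface
of genus $g\geq1$, in the spin$^c$ structure $\s_0$ with $c_1(\s_0)=0$. This is
the three-manifold along which fiber sums of four-manifolds are formed.
Ozsv\'ath and Szab\'o computed its Floer homology in the nontorsion spin$^c$
structures \cite{OSknot}, and in $\s_0$ for $g\leq 2$. The remaining case was
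settled by Jabuka and Mark \cite{JM}.

The manifold $\Sigma_g\times S^1$ is zero surgery on a knot whose Floer complex
is known and has no differential. The difficulty lies in finding the flip map
of this complex, which enters the surgery formula, and in following that map
through the truncations that define $HF^+$. We will see that both steps become
short if the complex is written in a basis generated by the action of
$H_1(\Sigma_g)$.

\subsection{Statement of results}
We use the notation of \cite{JM}. Let $\T_n$ be the module
$\Z[U,U^{-1}]/U\Z[U]$, where $U$ has degree $-2$ and the class of $1$ has degree
$n$; we call it a \emph{tower}. The symbol $[c]$ raises degrees by $c$. In
$\Lambda^jH^1(\Sigma_g;\C)$, let $P^j$ be the kernel of contraction with the
symplectic form and $\tP^j$ the kernel of multiplication by it. Both spaces are
placed in degree $0$. Define a graded group
\[
X_0(g,e)=\bigoplus_{k,l\geq0,\ k+l\leq e}\Lambda^kH^1(\Sigma_g;\Z)\otimes U^{-l},
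\]
in which the summand indexed by $(k,l)$ has degree $k-g+2l$. It is zero if $e<0$.
Finally, $HF^+_{red}=HF^+/U^nHF^+$ for $n\gg0$.

\begin{theorem}[Jabuka--Mark {\cite[Theorem 1.1]{JM}}]\label{main}
Let $g\geq1$. As a graded $\C[U]$-module, $HF^+(\Sigma_g\times S^1,\s_0;\C)$ is
isomorphic to
\[
HF^+_{red}(\Sigma_g\times S^1,\s_0;\C)\ \oplus\
\bigoplus_{j\geq0}P^j\otimes\T_{-g+j+1/2}\ \oplus\
\bigoplus_{j\geq g}\tP^j\otimes\T_{-g+j-1/2}.
\]
Over the integers, as graded abelian groups,
\[
HF^+_{red}(\Sigma_g\times S^1,\s_0;\Z)\cong X_0(g,g-3)[{\textstyle\frac52}].
\]
\end{theorem}

Their theorem on torsion comes at little extra cost.

\begin{theorem}[Jabuka--Mark {\cite[Theorem 1.2 and Corollary 4.11]{JM}}]
\label{torsion}
In each degree in $\frac12+\Z$, the space
$HF^\infty(\Sigma_g\times S^1,\s_0;\Z_2)$ has dimension $2^{2g-1}+2^{g-1}$. For
$g\geq3$ the groups $HF^\infty(\Sigma_g\times S^1,\s_0;\Z)$ and
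$HF^+(\Sigma_g\times S^1,\s_0;\Z)$ have $2$-torsion.
\end{theorem}

\subsection{Comparison to earlier work}
To our knowledge, \cite{JM} contains the only previous proof of Theorem
\ref{main}. We use none of its lemmas, but we keep its starting point, which
goes back to \cite{OSknot,OSsurg}: one applies a surgery formula to the
Borromean knot, and recognizes the flip map by its equivariance under $H_1$.

Jabuka and Mark work in the basis given by the knot filtration. There the flip
map is a symplectic star operator followed by contraction with $e^{2\omega U}$
\cite[Proposition 3.6]{JM}, and this formula rests on a series of identities for
contractions. They fix its sign through a calculation of $\widehat{HF}$, and
then conjugate it to contraction with $-e^{-\omega U}$ \cite[Lemma 3.7]{JM}. The
effect of truncation is analyzed on each summand of the Lefschetz decomposition,
by means of a determinant of binomial coefficients \cite[Lemma 4.6]{JM}.

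Our operator $T=1-\exp(\omega/U)$ is therefore, in other coordinates, the one
they obtain for $HF^\infty$ \cite[Remark 4.9]{JM}. The simplification here has
two parts. First, we reach $T$ directly from a calculation in genus one.
Second, we describe both filtrations in the same coordinates, which reduces the
analysis of truncation to the one-line identity \eqref{key}. The star operator,
the contraction identities, the group $\widehat{HF}$ and the determinant are not
needed. The element $U^g\exp(-\omega/U)=\prod(U-a_ib_i)$ is familiar from the
adjunction relations of Ozsv\'ath and Szab\'o \cite{OSthom}, and from Zemke's
version of them in Heegaard Floer theory modulo $2$ \cite{Zemke}. We do not use
those results.

Other work on this example concerns the infinity version, which sees neither the
reduced group nor the degrees at which the towers begin. Kronheimer and Mrowka
\cite[Section 35]{KM} computed its monopole analogue over $\mathbb Q$, and
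Lidman \cite{Lidman} determined $HF^\infty$ modulo $2$ in torsion spin$^c$
structures on all three-manifolds. Faulkner Valiente and Miller Eismeier
\cite{FM} computed $HF^\infty(\Sigma_g\times S^1,\s_0;\Z)$, taking the reduction
in \cite[Remark 4.9]{JM} as input.

\subsection{Organization}
Section \ref{surgerysec} states the results from Heegaard Floer theory that we
use. Section \ref{prelimsec} recalls a fact from linear algebra and determines
the flip map. Theorems \ref{main} and \ref{torsion} are proved in Section
\ref{mainsec}.

\section{Knot Floer homology and zero surgery}\label{surgerysec}

Coefficients are integers unless otherwise indicated, and signs are those of the
standard orientation system of \cite[Theorem 10.12]{OS2}.

Let $K$ be a nullhomologous knot in a closed oriented three-manifold $Y$, and
let $\s$ be a torsion spin$^c$ structure on $Y$. The knot complex
$C=CFK^\infty(Y,K,\s)$ of \cite{OSknot} has two filtrations $i$ and $j$, one for
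each basepoint. Put
\[
A^+=C/C\{i<0\text{ and }j<0\},\qquad B^+=C/C\{i<0\}.
\]
Either basepoint alone gives a pointed Heegaard diagram for $Y$. The proof of
invariance in \cite{OS1} thus provides a homotopy equivalence $J\colon C\to C$,
the \emph{flip map}, which restricts to a homotopy equivalence
$C\{j<0\}\to C\{i<0\}$. Like all the maps in that proof, it preserves degree and
commutes on homology with the actions of $U$ and $H_1(Y)$; compare
\cite[Section 5]{OSsurg}. It is defined up to sign. Let
$v,h\colon A^+\to B^+$ be the maps induced by the identity and by $J$.

Write $Y_0$ for zero surgery on $K$, and $\s_0$ for the torsion spin$^c$
structure on $Y_0$ that agrees with $\s$ away from $K$. The following is the
zero-surgery formula of Ozsv\'ath and Szab\'o \cite[Section 4.8]{OSsurg}. A
detailed proof for general $Y$ is given by Ni \cite[Theorem 3.1]{Ni}.

\begin{theorem}\label{cone}
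For a suitable sign of $J$, the relatively graded $\Z[U]$-module
$HF^+(Y_0,\s_0)$ is isomorphic to the homology of the mapping cone of
$v+h\colon A^+\to B^+$. The inclusion of $B^+$ in the cone corresponds to the
map induced by the two-handle cobordism from $Y$ to $Y_0$.
\end{theorem}

That cobordism map has degree $-\frac12$, by the degree formula of \cite{OS3}.
So if $D$ is the map induced on homology by $v+h$, there is an exact sequence of
graded $\Z[U]$-modules
\begin{equation}\label{ses}
0\to(\coker D)[-\half]\to HF^+(Y_0,\s_0)\to(\ker D)[\half]\to0.
\end{equation}

From now on $K$ is the Borromean knot of genus $g$ in
$Y=\#^{2g}(S^1\times S^2)$, and $\s$ is the torsion spin$^c$ structure. Then
$Y_0=\Sigma_g\times S^1$ and $H_1(Y)=H_1(\Sigma_g)$.

\begin{theorem}[{\cite[Proposition 9.2]{OSknot}}]\label{borromean}
The complex $C$ is filtered homotopy equivalent to
\[
M=\Lambda^*H^1(\Sigma_g)\otimes\Z[U,U^{-1}]
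\]
with zero differential. The summand $\Lambda^{g+j-i}H^1(\Sigma_g)\otimes U^{-i}$
lies in filtration level $(i,j)$ and in degree $i+j$. A class
$\gamma\in H_1(\Sigma_g)$ acts on $M=H_*(C)$ by
\begin{equation}\label{action}
\gamma\cdot x=\iota_\gamma x+U\,PD(\gamma)\wedge x,
\end{equation}
where $\iota_\gamma$ is contraction and $PD$ is Poincar\'e duality.
\end{theorem}

The sign in Theorem \ref{cone} will be determined by a standard general fact.

\begin{lemma}\label{nonzero}
If $\mathfrak t$ is a torsion spin$^c$ structure on a closed oriented
three-manifold $X$, then $HF^\infty(X,\mathfrak t;\C)\neq0$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of the group ring $\C[H^1(X)]$. The
fully twisted complex $\underline{CF}^\infty(X,\mathfrak t;\C)$ is free of finite
rank over this ring in each degree, and its reduction modulo $\mathfrak m$ is
the untwisted complex. If the reduction were acyclic, then by Nakayama's lemma
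the localization at $\mathfrak m$ would be acyclic. But by
\cite[Theorem 10.12]{OS2} the twisted homology is $\C[U,U^{-1}]$ with trivial
action of $H^1(X)$, and this survives localization.
\end{proof}

\section{Preliminary calculations}\label{prelimsec}

\subsection{Linear algebra}
Choose a basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(\Sigma_g)$ whose dual basis
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ satisfies $PD(a_i)=\beta_i$ and
$PD(b_i)=-\alpha_i$. Write
\[
\Lambda=\bigoplus_k\Lambda^k=\Lambda^*H_1(\Sigma_g),\qquad
\omega=\sum_i a_ib_i\in\Lambda^2,\qquad \lambda_k=\binom{2g}{k},
\]
with $\lambda_k=0$ unless $0\leq k\leq2g$. We need only the following form of
the hard Lefschetz theorem for a torus \cite[p.~122]{GH}: over $\C$,
multiplication by $\omega$ from $\Lambda^k$ to $\Lambda^{k+2}$ is injective for
$k\leq g-1$ and surjective for $k\geq g-1$. The rank of its kernel is therefore
\begin{equation}\label{kappa}
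\kappa_k=0\quad(k<g),\qquad \kappa_k=\lambda_k-\lambda_{k+2}\quad(k\geq g).
\end{equation}
Contraction is adjoint to multiplication, so in the same way
$\dim P^j=\lambda_j-\lambda_{j-2}$ for $j\leq g$ and
$\dim\tP^j=\lambda_j-\lambda_{j+2}$ for $j\geq g$, and these spaces vanish for
other $j$. Since $\lambda_k=\lambda_{2g-k}$, comparing dimensions gives
\begin{equation}\label{prim}
\ker(\omega|\Lambda^k_\C)\cong P^{2g-k},\qquad
\Lambda^k_\C/\omega\Lambda^{k-2}_\C\cong\tP^{2g-k}.
\end{equation}

Let $R=\Lambda[U,U^{-1}]$, with $H_1(\Sigma_g)$ in degree $-1$, and put
\[
E=\prod_{i=1}^g(1+U^{-1}a_ib_i)=\exp(\omega/U),\qquad T=1-E.
\]
The element $E$ is central of degree $0$, with inverse
$\prod(1-U^{-1}a_ib_i)$. Because $\omega$ is nilpotent, over $\C$ the element
$1+E$ is a unit and $T$ is $\omega$ times a unit. As $R$ is torsion-free, we
conclude that
\begin{equation}\label{unit}
\ker T=\ker\omega\ \text{ on }R,\qquad TR_\C=\omega R_\C.
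\end{equation}

\subsection{The flip map}
Let $N=M\{i<0\}$ and $N'=M\{j<0\}$. Since $|i-j|\leq g$ throughout $M$, both
vanish in degrees above $g-2$. The $R$-module $M$ contains the elements
\[
\Theta=\alpha_1\beta_1\cdots\alpha_g\beta_g\otimes1,\qquad
\Theta'=1\otimes U^{-g},
\]
in filtration levels $(0,g)$ and $(g,0)$. They generate the degree $g$ parts of
$M\{i\leq0\}$ and $M\{j\leq0\}$, respectively.

\begin{lemma}\label{free}
The map $r\mapsto r\cdot\Theta$ is an isomorphism $R\to M$, and it takes
$U\Lambda[U]$ onto $N$.
\end{lemma}

\begin{proof}
Consider its restriction
$\Lambda[U]\to M\{i\leq0\}=\Lambda^*H^1(\Sigma_g)\otimes\Z[U]$. By
\eqref{action}, modulo $U$ this is contraction into the volume form, which is
bijective. Both sides are graded free $\Z[U]$-modules of finite rank, so the
restriction is itself bijective. Now multiply by $U$, or invert $U$.
\end{proof}

\begin{proposition}\label{flip}
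We have $EN'=N$, and the map $D$ in \eqref{ses} is the map
\[
M/(N\cap N')\longrightarrow M/N
\]
induced by multiplication by $T$.
\end{proposition}

\begin{proof}
Let $y$ be a monomial in $\Lambda^*H^1(\Sigma_g)$ involving neither $\alpha_i$
nor $\beta_i$. By \eqref{action},
\[
a_i\cdot(\alpha_i\beta_iy)=\beta_iy,\qquad
b_i\cdot(\beta_iy)=y-U\alpha_i\beta_iy.
\]
Hence $(U-a_ib_i)\cdot(\alpha_i\beta_iy)=(U+b_ia_i)\cdot(\alpha_i\beta_iy)=y$.
Applying this for each $i$ gives $\prod(U-a_ib_i)\cdot\Theta=1\otimes1$. After
division by $U^g$, this says that $E^{-1}\Theta=\Theta'$. In particular
$\Theta'$ also generates $M$ over $R$.

On homology, $J$ is an $R$-linear automorphism of $M$ of degree $0$ that takes
$N'$ onto $N$. It therefore takes $M\{j\leq0\}$ onto $M\{i\leq0\}$, and so
$J\Theta'=\pm\Theta=\pm E\Theta'$. Since $\Theta'$ generates $M$ and $E$ is
central, $J=\pm E$. Thus $EN'=N$.

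By Theorem \ref{borromean}, the homology groups of $A^+$ and $B^+$ are the
quotients $M/(N\cap N')$ and $M/N$ of $M$, so $D$ is induced by $1+J=1\pm E$.
If the sign were positive, $D\otimes\C$ would be bijective in all degrees above
$g-2$. Then by \eqref{ses} the group $HF^+(Y_0,\s_0;\C)$ would vanish in large
degrees, where it agrees with $HF^\infty(Y_0,\s_0;\C)$. This contradicts Lemma
\ref{nonzero}, so $D$ is induced by $1-E=T$.
\end{proof}

\section{The Floer homology of $\Sigma_g\times S^1$}\label{mainsec}

Write $HF^\circ$ for $HF^\circ(\Sigma_g\times S^1,\s_0;\Z)$. We use Lemma
\ref{free} to identify $M$ with $R$. Thus
\[
M=\bigoplus_{k,l}\Lambda^kU^l,\qquad N=\bigoplus_{k,\ l\geq1}\Lambda^kU^l,\qquad
\deg(\Lambda^kU^l)=g-k-2l.
\]
Let $Z\subset M$ be the kernel of $T$. By \eqref{unit},
$Z=\bigoplus_{k,l}\ker(\omega|\Lambda^k)\,U^l$.

\subsection{The kernel and cokernel of $D$}
For $x\in N$, we have $Tx\in N$ if and only if $Ex\in N$, that is, if and only
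if $x\in N'$. Writing $T^{-1}N$ for the preimage of $N$, this reads
\begin{equation}\label{key}
N\cap N'=N\cap T^{-1}N.
\end{equation}
In particular $Z\cap N\cap N'=Z\cap N$ and $T(N\cap N')=N\cap TN$.

\begin{proposition}\label{structure}
For $n\geq g$ there is an exact sequence of graded $\Z[U]$-modules
\begin{equation}\label{towerseq}
0\to\frac{M}{N+TM}[-\half]\to U^nHF^+\to\frac{Z}{Z\cap N}[\half]\to0,
\end{equation}
and
\begin{equation}\label{red}
HF^+_{red}\cong\frac{N\cap TM}{N\cap TN}[\half].
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{flip},
\[
\coker D=M/(N+TM),\qquad \ker D=T^{-1}N/(N\cap N').
\]
The action of $U$ on $\coker D$ is surjective. So in \eqref{ses} the submodule
$U^nHF^+$ contains $\coker D$ and is the full preimage of $U^n\ker D$.

Now $\ker D$ vanishes in degrees below $-g$, and $T^{-1}N$ equals $Z$ in degrees
above $g-2$, where $N=0$. Since $UZ=Z$, it follows that for $n\geq g$ the
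submodule $U^n\ker D$ is the image of $Z$ in $\ker D$. This image is
$Z/(Z\cap N\cap N')=Z/(Z\cap N)$, which proves \eqref{towerseq}. It also follows
that
\[
HF^+_{red}[-\half]\cong\ker D/U^n\ker D=T^{-1}N\big/\big(Z+(N\cap N')\big).
\]
Multiplication by $T$ maps the last group isomorphically onto the quotient of
$N\cap TM$ by $T(N\cap N')=N\cap TN$.
\end{proof}

\subsection{The towers}
Tensor \eqref{towerseq} with $\C$. By \eqref{unit} we may replace $TM$ by
$\omega M$. Dividing by $N$ discards the positive powers of $U$, so by
\eqref{prim} the first and last terms become
\begin{align*}
\bigoplus_k(\Lambda^k_\C/\omega\Lambda^{k-2}_\C)\otimes\T_{g-k-1/2}
&\cong\bigoplus_{j\geq g}\tP^j\otimes\T_{-g+j-1/2},\\
\bigoplus_k\ker(\omega|\Lambda^k_\C)\otimes\T_{g-k+1/2}
&\cong\bigoplus_{j\geq0}P^j\otimes\T_{-g+j+1/2},
\end{align*}
where $j=2g-k$. A graded $\C[U]$-module on which $U$ is surjective is injective
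in the graded category. Hence over $\C$ the sequence \eqref{towerseq} splits,
and $U^nHF^+$ is a direct summand of $HF^+$ with complement $HF^+_{red}$. This
proves the first statement of Theorem \ref{main}.

\begin{remark}
There is an independent check on the absolute grading. Reversing the orientation
of a three-manifold negates the lowest degrees of its towers, by duality
\cite[Proposition 7.11]{OS3}, and $\Sigma_g\times S^1$ has an
orientation-reversing diffeomorphism. The lowest degrees just found are
symmetric about $0$, and no nontrivial shift of them is.
\end{remark}

\subsection{The reduced group}
By \eqref{red}, the group $HF^+_{red}$ embeds in
\[
TM/TN\cong M/(N+Z)\cong\bigoplus_{l\leq0}(\Lambda/\ker\omega)\,U^l.
\]
This is free abelian, since $\Lambda/\ker\omega\cong\omega\Lambda\subset\Lambda$.
So $HF^+_{red}$ is free abelian, and it remains to find its rank $r_d$ in degree
$d+\frac12$ for each $d\in\Z$.

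Put $s_p=\lambda_p+\lambda_{p-2}+\lambda_{p-4}+\cdots$ and $m=g-2-d$. The degree
$d$ part of $N$ is $N_d=\Lambda^mU\oplus\Lambda^{m-2}U^2\oplus\cdots$. Over $\C$
we have $N\cap TM=N\cap\omega M=\omega N$, because multiplication by $\omega$
does not change the power of $U$. Thus
\[
\rk(N\cap TM)_d=\rk\omega N_{d+2}=s_{m-2}-(\kappa_{m-2}+\kappa_{m-4}+\cdots).
\]
Next, $T$ maps $N\cap N'$ onto $N\cap TN$ with kernel $Z\cap N$, so
\[
\rk(N\cap TN)_d=\rk(N\cap N')_d-(\kappa_m+\kappa_{m-2}+\cdots).
\]
Subtracting, we obtain
\begin{equation}\label{rank}
r_d=s_{m-2}+\kappa_m-\rk(N\cap N')_d.
\end{equation}
The last term can be read from Theorem \ref{borromean}: it is the sum of the
$\lambda_{g+j-i}$ over all $i,j\leq-1$ with $i+j=d$.

If $d\geq-1$, that sum is empty and $m<g$. By \eqref{kappa}, then,
$r_d=s_{m-2}=s_{g-4-d}$.

If $d\leq-2$, the sum is
$\lambda_{g+d+2}+\lambda_{g+d+4}+\dots+\lambda_m=s_m-s_{g+d}$. Now $m\geq g$, so
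$\kappa_m=\lambda_m-\lambda_{m+2}=\lambda_m-\lambda_{g+d}$, and
\[
r_d=s_{m-2}+\lambda_m-\lambda_{g+d}-s_m+s_{g+d}=s_{g+d-2}.
\]
In both cases
\[
r_d=s_{g-3-|d+1|}.
\]

In $X_0(g,g-3)[\frac52]$, the summand indexed by $(k,l)$, where
$0\leq l\leq g-3-k$, has degree $d+\frac12$ when $d+1=2l-(g-3-k)$. So
$\Lambda^kH^1(\Sigma_g)$ occurs in that degree exactly when $g-3-|d+1|-k$ is even
and nonnegative, and then it occurs once. The total rank in degree $d+\frac12$
is again $s_{g-3-|d+1|}$. Both groups being free abelian, this completes the
proof of Theorem \ref{main}.\qed

\subsection{Coefficients modulo 2}
We finish with the proof of Theorem \ref{torsion}. In large degrees
$HF^\infty=HF^+$ and $D=T$. Since $Z$ is free, \eqref{ses} splits there as a
sequence of groups, and $HF^\infty$ is isomorphic, up to a shift in degree, to
the homology of the cone of $T\colon M\to M$.

Let $\mathbb F$ be a field. By the universal coefficient theorem, the dimension
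of $HF^\infty$ with coefficients in $\mathbb F$, in degree $d+\frac12$, is
\[
\dim\ker(T|M_d\otimes\mathbb F)+\dim\coker(T|M_{d+1}\otimes\mathbb F).
\]
The cokernel has the same dimension as the corresponding kernel, and setting
$U=1$ identifies $M_d\oplus M_{d+1}$ with $\Lambda$. So this number is the
dimension of the subspace of $\Lambda\otimes\mathbb F$ fixed by
$\prod(1+a_ib_i)$.

For $\mathbb F=\C$ it is
$\sum_k\kappa_k=\lambda_g+\lambda_{g+1}=\binom{2g+1}{g}$. For $\mathbb F=\Z_2$,
write $\Lambda\otimes\Z_2$ as the tensor product of the exterior algebras on the
pairs $a_i,b_i$, and give the $i$th factor the basis
$\{a_i,\ b_i,\ 1,\ 1+a_ib_i\}$. Multiplication by $1+a_ib_i$ fixes the first two
elements and exchanges the last two. Hence $\prod(1+a_ib_i)$ acts on the product
basis as an involution with $2^g$ fixed points. The dimension of its fixed
subspace is the number of orbits, $\frac12(4^g+2^g)=2^{2g-1}+2^{g-1}$.

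For $g=3$ the two dimensions are $35$ and $36$. For $g\geq4$ we have
$\binom{2g+1}{g}<2^{2g-1}$, since $4^{-g}\binom{2g+1}{g}$ decreases with $g$ and
equals $\frac{126}{256}$ at $g=4$. So for $g\geq3$ the dimension modulo $2$
exceeds the rank, and $HF^\infty$ has $2$-torsion. The same is true of $HF^+$,
which agrees with $HF^\infty$ in large degrees.\qed

\end{document}
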